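\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbf{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rb}{\bar{\mathbf{R}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Closed 4D Field Equations From The Non-Einsteinian Phase Of Lovelock Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which four-metrics emerge from first order Lovelock gravity with any number $N$ of extra dimensions of zero proper length. Earlier work, restricted to odd $N$ and to special connections, obtained one scalar Einstein-Gauss-Bonnet equation for the ten metric components. We allow every connection whose torsion has no component along the null directions, and find that the answer is fixed by one integer: the Euler number $\chi$ of the internal directions missed by the vielbein. If $\chi\neq0$, the emergent metrics are exactly the solutions of the ten Einstein equations, without any truncation of the connection or tuning of couplings. Scalar and Maxwell fields can be coupled, and the torsionfree vacuum solutions have the phase space of general relativity. If $\chi=0$, every analytic metric emerges locally. The scalar Einstein-Gauss-Bonnet equation is derived in all odd dimensions with all but one of the $N$ emergent tensor fields left arbitrary. A seven dimensional solution shows that it does not follow from the presence of a single emergent metric alone.
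\end{abstract}

\maketitle

\section{Introduction}

By Lovelock's theorem, the only second order field equations that follow from a covariant metric action in four dimensions are Einstein's \cite{lovelock}. The attempt to bring in the Gauss-Bonnet density through a singular limit $D\to4$ \cite{glavan} does not define a four dimensional metric theory \cite{tekin}. Its consistent versions either contain additional fields \cite{lu,review}, as does a recent extension with torsion \cite{qiu}, or give up part of the general covariance \cite{aoki}.

Sengupta has proposed a different route \cite{dark,egb}. A first order action remains meaningful when the vielbein is not invertible, so an extra dimension may have exactly zero proper length. From the five dimensional Einstein-Gauss-Bonnet action, Ref.~\cite{egb} obtains a linear relation between the Gauss-Bonnet scalar, the Ricci scalar and a constant. It further argues that the same equation results in $5+2n$ dimensions. A two dimensional analogue appears in Ref.~\cite{gera}.

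This construction leaves several questions open. A single scalar equation cannot determine a four-metric. Indeed, Maeda and Dadhich, who reached an equation of this form in a compactification with tuned couplings, found solutions containing arbitrary functions of advanced time \cite{maeda}. Next, a torsionfree connection contains one symmetric tensor for each null dimension. In Ref.~\cite{egb} one of these is taken to be a constant multiple of the metric and the rest are set to zero, so it is not known what the field equations imply by themselves. Finally, even dimensions are not treated there, while torsion, matter coupling and the count of degrees of freedom are listed as open problems.

Here we study these questions for every Lovelock action whose highest dynamical coupling is nonzero, and for any number $N$ of null dimensions. The internal directions missed by the vielbein form a bundle of rank $N$ over the space of null directions. Let $\chi$ be its Euler number. Provided the torsion has no component along the null directions, we prove the following.

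(1) If $\chi\neq0$, a four-metric emerges if and only if it satisfies all ten Einstein equations. The remaining connection fields may depend on all coordinates, and they never act as a source.

(2) In every odd dimension, the five dimensional equations for the metric and one symmetric tensor hold under explicit conditions which leave the other $N-1$ tensors arbitrary. They include the scalar equation of Ref.~\cite{egb}.

(3) If $\chi=0$, the field equations by themselves impose no differential equation on the four-metric.

Thus null dimensions can generate a closed and deterministic theory, and we find exactly when they do. This theory has no quadratic curvature term in its field equations. By (1) and (3), no choice of dimension, topology or couplings within our class enforces one.

Einstein gravity has been obtained from Lovelock-type actions in other ways: by compactification with special couplings \cite{cgtw} or with form fields \cite{flux}, and on a defect of a six dimensional topological theory \cite{awz}. These works insert a chosen internal configuration, whereas (1) concerns all solutions in the phase. Nastase considered vanishing vielbein components together with an internal connection, and listed curvature conditions for a consistent reduction by two dimensions \cite{nastase}. The split connections which we use for existence are of the kind he sought. In Riemannian geometry, McTague \cite{mctague} and Alesker \cite{alesker} showed that when the fibres of a submersion shrink, the Euler form and the integrated Lovelock densities, respectively, reduce to those of the base times the Euler characteristic of the fibre. Their results concern a limit of Levi-Civita connections. We need an identity for the field equations at exactly zero size, valid for arbitrary mixed components of the connection. We obtain it by Chern's transgression method, in the exterior algebra notation of Mathai and Quillen \cite{chern}.

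The next section defines the degenerate phase, and Section III derives this identity. Section IV proves (1), and Section V treats matter and the degrees of freedom. Sections VI and VII prove (2) and (3). We close with a summary and the limitations of the analysis.

\section{The fundamental theory}

The independent fields on an oriented manifold of dimension $D=4+N$ are the vielbein $\hat e^I$ and an $SO(D-1,1)$ connection $\hat w^{IJ}$, both smooth. The internal metric is $[-1,1,\dots,1]$, and wedge symbols are omitted. The torsion and curvature are $\hat T^I=\hat\nabla\hat e^I$ and $\hat R^{IJ}=d\hat w^{IJ}+\hat w^I{}_K\hat w^{KJ}$, where $\hat\nabla$ is the covariant exterior derivative.

We regard an oriented orthonormal internal frame $\gamma_I$ as generators which anticommute with each other and commute with differential forms, and define
\begin{equation}
\E=\hat e^I\gamma_I,\qquad \mathbf T=\hat T^I\gamma_I,\qquad
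\mathbf w=\tfrac12\hat w^{IJ}\gamma_I\gamma_J,\qquad
\R=\tfrac12\hat R^{IJ}\gamma_I\gamma_J .
\end{equation}
Let $X^{[k]}=X^k/k!$, with $X^{[k]}=0$ for $k<0$, and let $\langle X\rangle$ be the coefficient of the ordered product of all generators. The Lovelock Lagrangian is
\begin{equation}\label{L}
{\cal L}=\sum_p a_p\,\langle \R^{[p]}\E^{[D-2p]}\rangle .
\end{equation}
For $D=5$, the couplings of Ref.~\cite{egb} correspond to $(a_2,a_1,a_0)=(16\alpha,8\zeta,24\beta)$. Using $\hat\nabla\R=0$, the variation is $\delta{\cal L}=\langle\delta\E\,{\cal E}\rangle+\langle\delta\mathbf w\,{\cal C}\rangle+d\theta$. The connection and vielbein equations are
\begin{subequations}
\begin{align}
{\cal C}&\equiv\mathbf T\sum_p a_p\,\R^{[p-1]}\E^{[D-1-2p]}=0,\label{C}\\
{\cal E}&\equiv\sum_p a_p\,\R^{[p]}\E^{[D-1-2p]}=0,\label{E}
\end{align}
\end{subequations}
and the presymplectic potential is
\begin{equation}\label{theta}
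\theta=\sum_p a_p\,\langle\delta\mathbf w\,\R^{[p-1]}\E^{[D-2p]}\rangle .
\end{equation}
We write $N=2n$ or $N=2n+1$. The highest coupling in the field equations is then $a_{n+1}$ or $a_{n+2}$, respectively, and is assumed to be nonzero.

\subsection*{The degenerate phase:}

We consider all configurations with the following properties.

(i) The vielbein has rank four, and its image $V$ in the internal space is Lorentzian. Vectors in its kernel are called null directions.

(ii) $\iota_\xi\hat T^I=0$ for every null direction $\xi$.

Condition (ii) is weaker than vanishing torsion, and holds for the solutions studied in Refs.~\cite{dark,egb}. It says that the Lie derivative of $\hat e^I$ along $\xi$ is the Lorentz rotation $-(\iota_\xi\hat w^I{}_J)\hat e^J$. Hence the null directions are integrable, and the metric $\hat e^I\otimes\hat e_I$ is invariant along them. Our last assumption ensures that a four dimensional spacetime exists.

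(iii) The null leaves are the fibres of a bundle over a four-manifold $M$, with a connected fibre $Y$ without boundary.

The metric is then the pullback of a Lorentzian metric $g_{ab}$ on $M$. We work on $U\times Y$, with $U\subset M$ contractible and with coordinates $(x,y)$. The \emph{vertical degree} of a monomial is the number of differentials $dy$ in it. A form is \emph{horizontal} if it contains no $dy$, and \emph{basic} if it is pulled back from $U$.

Choose a tetrad $e^i(x)$ of $g$. The vielbein maps its dual frame to a frame $\gamma_i$ of $V$. We complete this with a local frame $\gamma_A$, $A=4,\dots,D-1$, of the orthogonal complement $W$, and call the $\gamma_i$ tangent and the $\gamma_A$ normal generators. In this gauge $\hat e^i=e^i(x)$ and $\hat e^A=0$. The tetrad orients $U$ and $V$, and hence $Y$ and $W$. Given $Y$ and $W$, we say that $g$ \emph{emerges} if it comes from a solution of (\ref{C}) and (\ref{E}) satisfying (i)--(iii).

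\subsection*{General form of the connection:}

In this gauge, (ii) is equivalent to $\iota_\xi\hat w^{I}{}_j=0$. Therefore
\begin{equation}\label{w}
\hat w^{ij}=\bar w^{ij}(e)+K^{ij},\qquad \hat w^{Ai}=Q^{Ai},\qquad \hat w^{AB}={\cal A}^{AB}.
\end{equation}
Here $\bar w$ is the Levi-Civita connection of $g$, $K$ and $Q$ are horizontal one-forms, and ${\cal A}$ is any $SO(N)$ connection on $W$. The last three fields may depend on both $x$ and $y$. The torsion is $\hat T^i=K^i{}_je^j$, $\hat T^A=Q^A{}_je^j$. It vanishes precisely when $K=0$ and the $N$ tensors defined by $Q^A{}_i=Q^A{}_{ij}e^j$ are symmetric.

Let $\bar\nabla$ and $\mathring\nabla$ be the covariant exterior derivatives on $U\times Y$ for $\bar w$ and $\bar w\oplus{\cal A}$. Let $\bar R^{ij}$ and $F^{AB}$ be the curvatures of $\bar w$ and ${\cal A}$, with $\Rb$ and $\F$ defined like $\R$. Then
\begin{align}
\hat R^{ij}&=\bar R^{ij}+\bar\nabla K^{ij}+K^i{}_kK^{kj}-Q^{Ai}Q^{Aj},\nonumber\\
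\hat R^{Ai}&=\mathring\nabla Q^{Ai}+K^i{}_jQ^{Aj},\label{curv}\\
\hat R^{AB}&=F^{AB}-Q^A{}_iQ^{Bi}.\nonumber
\end{align}
Only $F^{AB}$ has a part of vertical degree two. With $\vol=e^0e^1e^2e^3$, and with the bracket taken over the tangent generators, we also have the standard identities
\begin{equation}\label{4d}
\langle\E^{[4]}\rangle=\vol,\qquad
\langle\Rb\E^{[2]}\rangle=\tfrac12\bar R\,\vol,\qquad
\langle\Rb^{[2]}\rangle=\tfrac18\bar{\cal G}\,\vol,
\end{equation}
where $\bar R$ is the Ricci scalar and $\bar{\cal G}=\bar R_{abcd}\bar R^{abcd}-4\bar R_{ab}\bar R^{ab}+\bar R^2$.

For $N=2n$, the Pfaffian is the closed form defined by $\F^{[n]}=\Pf(F)\,\gamma_4\cdots\gamma_{D-1}$. We denote its part of vertical degree $N$ by $P$. For compact $Y$, the Gauss-Bonnet-Chern theorem gives
\begin{equation}\label{chi}
\int_YP=(2\pi)^n\chi\equiv c ,
\end{equation}
where the integer $\chi$ is the Euler number of $W$. For example, $Y=S^{2n}$ and $W=TY$ give $\chi=2$. If $N$ is odd or $Y$ is noncompact, we set $\chi=c=0$.

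Whenever $\chi=0$, the bundle $W$ has a unit section. Indeed, since its rank equals the dimension of $Y$, the only obstruction is the Euler class in $H^N(Y;\mathbb Z)$ \cite{milnor}. This group is zero for noncompact $Y$. For compact $Y$ it is $\mathbb Z$, and twice the Euler class vanishes if the rank is odd.

\section{Integration over the null directions}

In this section $Y$ is compact, and the field equations are not used. For any $X$, let $X'\gamma_4\cdots\gamma_{D-1}$ be the part which contains all $N$ normal generators. The integral $\int_YX'$ is a form on $U$, and only the terms of vertical degree $N$ contribute to it. We show that the integrals of the powers of the curvature do not depend on $Q$.

Define the \emph{excess} of a monomial as its vertical degree minus its number of normal generators. The excess is additive under products, and a monomial of negative excess has vertical degree less than $N$. The form $\Q=Q^{Ai}\gamma_A\gamma_i$ has excess $-1$. If $K=0$, then by (\ref{curv}) every monomial of $\R$ has excess at most zero.

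We first need a rule for covariant derivatives. Suppose that the terms of $X$ with $N-1$ normal generators have vertical degree less than $N$, as happens if $X$ has excess at most zero. Then
\begin{equation}\label{stokes}
\int_Y(\hat\nabla X)'=\bar\nabla\int_YX'+\int_YK\cdot X',
\end{equation}
where the dot denotes the action of the Lorentz algebra. To see this, write $\hat\nabla X=\mathring\nabla X+K\cdot X+Q\cdot X$. The connection ${\cal A}$ preserves $\gamma_4\cdots\gamma_{D-1}$, so $(\mathring\nabla X)'=\bar\nabla X'$. Since $\bar w$ is basic, Stokes' theorem on $Y$ gives the first term of (\ref{stokes}). The contortion acts only on tangent generators, which gives the second. Finally, $Q$ exchanges one tangent and one normal generator. Thus $(Q\cdot X)'$ comes from the terms of $X$ with $N-1$ normal generators, and its integral vanishes because $Q$ is horizontal.

Now replace $Q$ by $tQ$ in (\ref{w}), and call the resulting derivative and curvature $\hat\nabla_t$ and $\R_t$. From $d\R_t/dt=\hat\nabla_t\Q$ and the Bianchi identity,
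\begin{equation}\label{trans}
\frac{d}{dt}\R_t^{[p]}=\hat\nabla_t\Theta_t,\qquad \Theta_t=\Q\,\R_t^{[p-1]} .
\end{equation}
We consider two cases:

(A) $K=0$, with $N$ and $p$ arbitrary;

(B) $N=2n$, $p\le n+1$, and $K$ vanishes at every point where $P\neq0$.

In both, $\Theta_t$ has vertical degree less than $N$. In case (A) this holds because its excess is negative. In case (B), vertical degree $2n$ would require $p=n+1$, with each of the $n$ curvature factors equal to the vertical part of $\F$. Their product contains all the normal generators, and is annihilated by $\Q$. By (\ref{stokes}) and (\ref{trans}), the integral $\int_Y(\R_t^{[p]})'$ is therefore independent of $t$.

At $t=0$ the curvature is $\R_K+\F$, where $\R_K$ is the curvature of $\bar w+K$. The normal generators now come in pairs. Hence $(\R_0^{[p]})'$ vanishes for odd $N$, and equals $\R_K^{[p-n]}\Pf(F)$ for $N=2n$. In case (A), $\R_K=\Rb$ is basic and comes out of the integral. In case (B) the contortion enters only for $p=n+1$. Since $\Pf(F)$ is closed and $K^{ij}P=0$, its contribution is
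\begin{equation}
\int_Y\left(\bar\nabla K^{ij}+K^i{}_kK^{kj}\right)\Pf(F)
=\bar\nabla\int_YK^{ij}P+\int_YK^i{}_kK^{kj}P=0 .
\end{equation}
We conclude that in both cases, for arbitrary $Q$ and ${\cal A}$,
\begin{equation}\label{master}
\boxed{\ \int_Y\big(\R^{[p]}\big)'=c\;\Rb^{[p-n]}\ }
\end{equation}
at every point of $U$.

The cancellation can be seen directly for $N=2$ and $K=0$, where
\begin{equation*}
\big(\R^{[2]}\big)'=\tfrac12\left[(\bar R^{ij}-Q^{Ai}Q^{Aj})\hat R^{45}
-\epsilon_{AB}\mathring\nabla Q^{Ai}\mathring\nabla Q^{Bj}\right]\gamma_i\gamma_j .
\end{equation*}
An integration by parts on $Y$ turns $\epsilon_{AB}\mathring\nabla Q^{Ai}\mathring\nabla Q^{Bj}$ into $-Q^{Ai}Q^{Aj}F^{45}$, and the two terms containing $Q$ cancel.

\section{Spacetime solutions with nonvanishing Euler number}

Let $N=2n$. Since $\E^{[k]}=0$ for $k>4$, the field equations reduce to
\begin{subequations}
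\begin{align}
{\cal C}&=\mathbf T\left(a_{n+1}\R^{[n]}\E+a_n\R^{[n-1]}\E^{[3]}\right)=0,\label{Ceven}\\
{\cal E}&=a_{n+1}\R^{[n+1]}\E+a_n\R^{[n]}\E^{[3]}=0.\label{Eeven}
\end{align}
\end{subequations}

\subsection*{Consequence of the connection equations:}

The part ${\cal C}'$ has two tangent generators, so the term with $\E^{[3]}$ does not contribute to it. The torsion is horizontal. Hence the terms of vertical degree $N$ in ${\cal C}'$ arise from $\R^{[n]}\to P\,\gamma_4\cdots\gamma_{D-1}$, which leaves room only for the tangent part of $\mathbf T$. We obtain
\begin{equation}\label{tors}
a_{n+1}\left(\hat T^ie^j-\hat T^je^i\right)P=0 .
\end{equation}
At a point where $P\ne0$, the bracket vanishes. Let $\iota_j$ denote contraction with the frame dual to $e^j$, and put $\tau=\iota_j\hat T^j$. Applying $\iota_j$ to the bracket gives $\hat T^i=\tau e^i$, and a second contraction gives $\tau=-3\tau$. Thus $\hat T^i=0$, and so $K=0$, at that point.

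This argument does not restrict the contortion where $P$ vanishes, nor the torsion $\hat T^A$ anywhere. It does show that every solution belongs to case (B), which is all we need.

\subsection*{Emergent field equations:}

For compact $Y$, we integrate ${\cal E}'$ and use (\ref{master}) with $p=n+1$ and $p=n$:
\begin{equation}\label{red}
\int_Y{\cal E}'=c\left(a_{n+1}\Rb\,\E+a_n\E^{[3]}\right)=0 .
\end{equation}
By (\ref{4d}), this is the tetrad equation of
\begin{equation}\label{L4}
{\cal L}_4=(2\pi)^n\chi\left[\tfrac18a_{n+2}\,\bar{\cal G}+\tfrac12a_{n+1}\bar R+a_n\right]\vol .
\end{equation}
For $\chi\ne0$ it reads
\begin{equation}\label{einstein}
\bar R_{ab}-\tfrac12\bar Rg_{ab}+\Lambda g_{ab}=0,\qquad \Lambda=-\frac{a_n}{a_{n+1}} .
\end{equation}

Conversely, take $K=Q=0$ and any ${\cal A}$. The torsion vanishes, so (\ref{Ceven}) holds, and $\R=\Rb+\F$. Each monomial of ${\cal E}$ omits exactly one generator. This must be a tangent one, since the normal generators come in pairs. Therefore
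\begin{equation}\label{split}
{\cal E}=\F^{[n]}\left(a_{n+1}\Rb\,\E+a_n\E^{[3]}\right),
\end{equation}
which vanishes if (\ref{einstein}) holds. We have proved:

\medskip
\noindent\textbf{Result 1.} \emph{If $\chi\ne0$, a four-metric emerges if and only if it satisfies the Einstein equations (\ref{einstein}).}
\medskip

The following points describe the content of this result.

(a) The metric obeys a closed system, with the Cauchy problem of general relativity. Birkhoff's theorem holds, all Kerr-(anti-)de Sitter metrics with this $\Lambda$ occur, and the vacuum FLRW metrics have constant curvature. The geometric charge and the spatially flat bounce of Ref.~\cite{egb} are excluded.

(b) The field equations do not force $Q$ to vanish or to be independent of $y$. For instance, take $K=0$ and $Q^{Ai}=\psi^A(x,y)\,\partial^i\sigma\,d\sigma$, with any function $\sigma(x)$ and any section $\psi$ of $W$. The torsion vanishes, and so do all terms quadratic in $Q$. The only change in (\ref{split}) is $\F^{[n]}\to\F^{[n]}+(\mathring\nabla\Q)\F^{[n-1]}$. This is therefore a solution whenever (\ref{einstein}) holds.

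(c) No relation among the couplings is needed. In a product compactification of finite size, the equations along the extra dimensions generically force the Kretschmann scalar to be constant, which excludes black holes \cite{maeda}. In (\ref{split}) these equations hold identically.

(d) For $D=6$, the Gauss-Bonnet density supplies the whole Einstein tensor, and the Einstein term supplies the cosmological constant. The coefficient of $\bar R$ in (\ref{L4}) is $(2\pi)^n\chi\,a_{n+1}/2$, so an integer takes the place of the Kaluza-Klein volume.

(e) The derivation of (\ref{master}) in case (A) does not use the rank of the vielbein. For rank $d$, vanishing torsion and $\chi\neq0$, the same steps give $\sum_pa_{p+n}\Rb^{[p]}\E^{[d-1-2p]}=0$ as the necessary and sufficient condition. These are the full $d$ dimensional Lovelock equations with shifted couplings.

\subsection*{Torsion along the null directions:}

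Condition (ii) cannot be dropped, even if the metric is assumed to be basic. Take $D=6$, $Y=S^2$ and $g=g_3+dz^2$, where $g_3$ is a Lorentzian metric on a three-manifold $M_3$. Let the internal bundle be $TM_3\oplus\mathbb R^3$, with the Levi-Civita connection on the first summand and the trivial one on the second. Put $\E=\E_3+dz\,\mathbf n$, where $\E_3$ is the triad of $g_3$ and $\mathbf n(y)\in\mathbb R^3$ is the unit position vector of the sphere. Then $W=TS^2$ has nonzero Euler number, while $\mathbf T=-dz\,d\mathbf n$ violates (ii).

Both $\E$ and $\R$ are horizontal, so the five-form ${\cal E}$ vanishes. Writing $R_3$ for the Ricci scalar of $g_3$, we find
\begin{equation*}
{\cal C}=-dz\,d\mathbf n\,\left(\tfrac12a_2R_3+a_1\right)\E_3^{[3]} .
\end{equation*}
Every $g_3$ with $R_3=2\Lambda$ thus gives a solution, although $g$ is an Einstein metric only if $g_3$ is flat.

\section{Matter coupling and degrees of freedom}

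\subsection*{Scalar and Maxwell fields:}

The usual matter actions need an inverse metric and a volume form, and neither is available in $D$ dimensions. For $N=2n$, however, the invariant $D$-form $\Omega=\langle\R^{[n]}\E^{[4]}\rangle$ equals $\vol\,P$ in the degenerate phase, and can serve as a measure.

Let $\Phi$ be a scalar ($r=1$) or a Maxwell potential ($r=2$). We introduce an antisymmetric internal tensor $f_{I_1\dots I_r}$ and a $(D-r)$-form $B$, and add to (\ref{L}) the covariant Lagrangian
\begin{gather}
{\cal L}_m=(d\Phi-f)B+\ell\,\Omega,\label{Lm}\\
f=\frac1{r!}f_{I_1\dots I_r}\hat e^{I_1}\cdots\hat e^{I_r},\qquad
\ell=-\frac{1}{2\,r!}f_{I_1\dots I_r}f^{I_1\dots I_r}-{\cal V}(\Phi),\nonumber
\end{gather}
where ${\cal V}=0$ for $r=2$. The matter equations are
\begin{equation}\label{meq}
d\Phi=f,\qquad \hat e^{I_1}\cdots\hat e^{I_r}B=-f^{I_1\dots I_r}\Omega,\qquad
dB=-\frac{d{\cal V}}{d\Phi}\,\Omega .
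\end{equation}

Let $\chi\ne0$. By the first equation $f$ is closed and horizontal, and hence basic. For $r=1$ the scalar itself is basic. Matter therefore has no Kaluza-Klein modes. By the second equation, the components of $f_{I_1\dots I_r}$ with a normal index vanish wherever $P\ne0$. Hence $\ell P=\bar\ell P$, where the basic function $\bar\ell$ is built from the tangent components alone.

The connection equation acquires the term $\hat\nabla(\ell\,\R^{[n-1]}\E^{[4]})$. This has at least three tangent generators, so (\ref{tors}) is unchanged and (\ref{master}) still applies. The vielbein equation becomes
\begin{equation*}
\langle\delta\E\,{\cal E}\rangle+\ell\,\langle\delta\E\,\R^{[n]}\E^{[3]}\rangle-(\delta_ef)B=0,
\end{equation*}
where $\delta_ef$ is the variation at fixed $f_{I_1\dots I_r}$. Choose $\delta\E$ basic and tangent, and integrate this equation and the last two of (\ref{meq}) over $Y$. With $b=\int_YB$, the results are the field equations of
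\begin{equation*}
{\cal L}_4+(d\Phi-f)\,b+c\,\bar\ell\,\vol .
\end{equation*}
The fields $f$ and $b$ are auxiliary. Eliminating them gives the Klein-Gordon or Maxwell equation, together with
\begin{equation}\label{matter}
a_{n+1}\left(\bar R_{ab}-\tfrac12\bar Rg_{ab}+\Lambda g_{ab}\right)=T_{ab},
\end{equation}
where $T_{ab}$ is the standard stress tensor of $\Phi$.

Conversely, given a solution of these four dimensional equations, set $K$, $Q$ and the normal components of $f_{I_1\dots I_r}$ to zero, and put $B=b\,\Pf(F)/c$. The connection equation holds because $\mathbf T=0$ and $d\ell\,\E^{[4]}=0$. Apart from $d\Phi=f$, each remaining equation either vanishes identically, as in (\ref{split}), or is its four dimensional counterpart multiplied by $\Pf(F)/c$. Result 1 thus extends to the Einstein-scalar and Einstein-Maxwell systems.

\subsection*{Covariant phase space:}

Consider the torsionfree vacuum solutions with compact $Y$, at fixed fibration and in the gauge (\ref{w}). A variation $\delta\mathbf w$ is the sum of the basic term $\delta\bar{\mathbf w}$ and the terms $\delta\Q$ and $\frac12\delta{\cal A}^{AB}\gamma_A\gamma_B$. The last two have negative excess, and drop out of the integral of (\ref{theta}). Applying (\ref{master}) to the first gives
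\begin{equation}\label{symp}
\int_Y\theta=c\,\big\langle\delta\bar{\mathbf w}\,\big(a_{n+1}\E^{[2]}+a_{n+2}\Rb\big)\big\rangle ,
\end{equation}
which for even $N$ is the presymplectic potential of ${\cal L}_4$.

The presymplectic form is the integral of the antisymmetrized variation of $\theta$ over $\Sigma\times Y$, where $\Sigma$ is a hypersurface of $M$ \cite{leewald}. By (\ref{symp}), every variation of $Q$ and ${\cal A}$ at fixed tetrad is a degenerate direction of this form. For $\chi\neq0$, the reduced phase space is therefore that of Einstein gravity with an Euler boundary term, and carries two local degrees of freedom. For $\chi=0$ the form vanishes identically. This applies in particular to the torsionfree solutions of Ref.~\cite{egb} when the null dimension is a circle.

\section{Einstein-Gauss-Bonnet equations in odd dimensions}

Let $N=2n+1$, and let the torsion vanish. We single out a unit section $\gamma_\nu$ of $W$, with orthogonal complement $\tilde W\subset W$, and impose two conditions.

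(I) The section $\gamma_\nu$ and the tensor $Q^\nu$ are constant along the null directions. That is, ${\cal A}^{\nu B}$ is horizontal and $\q=Q^{\nu i}\gamma_i$ is basic.

(II) There is a closed oriented submanifold $Z\subset Y$ of dimension $2n$ on which $\tilde W$ has nonzero Euler number $\tilde\chi$.

For $n=0$, $Z$ is a point and (II) is automatic. For $n>0$, an example is $Y=S^{2n}\times S^1$ with $\tilde W=TS^{2n}$. Nothing is assumed about the other $2n$ symmetric tensors $Q^B$.

Let $\tilde\nabla$ and $\tilde\R$ belong to the connection induced on $V\oplus\tilde W$, so that $\tilde\nabla\E=0=\tilde\nabla\tilde\R$. Put $\bm\beta=\q+{\cal A}^{\nu B}\gamma_B$. The curvature decomposes as
\begin{equation*}
\R=\tilde\R-\bm\beta^{[2]}+\gamma_\nu\tilde\nabla\bm\beta .
\end{equation*}
Since $\tilde\nabla\bm\beta^{[k]}=(\tilde\nabla\bm\beta)\bm\beta^{[k-1]}$, the vielbein equation takes the form ${\cal E}={\cal H}+\gamma_\nu\tilde\nabla\Pi=0$, with
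\begin{align*}
{\cal H}&=\sum_pa_p\,\big(\tilde\R-\bm\beta^{[2]}\big)^{[p]}\E^{[2n+4-2p]},\\
\Pi&=\sum_pa_p\int_0^1dt\;\bm\beta\,\big(\tilde\R-t^2\bm\beta^{[2]}\big)^{[p-1]}\E^{[2n+4-2p]} .
\end{align*}

On $U\times Z$ the induced connection has the form (\ref{w}), with $K=0$ and $2n$ null dimensions. Section III therefore applies, with $(Z,\tilde W)$ in place of $(Y,W)$. Both ${\cal H}$ and $\Pi$ have excess at most zero, so (\ref{stokes}) gives $\int_Z(\tilde\nabla\Pi)'=\bar\nabla\int_Z\Pi'$. The monomials containing ${\cal A}^{\nu B}\gamma_B$ have negative excess and drop out of the integrals. In the others $\q$ and $\E$ are basic, and (\ref{master}) replaces $\tilde\R^{[k]}$ by $(2\pi)^n\tilde\chi\,\Rb^{[k-n]}$. Writing $\mathbf S=\Rb-\q^{[2]}$, we arrive at
\begin{subequations}\label{five}
\begin{align}
a_{n+2}\,\mathbf S^{[2]}+a_{n+1}\,\mathbf S\,\E^{[2]}+a_n\E^{[4]}&=0,\label{H}\\
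(\bar\nabla\q)\left(a_{n+2}\,\mathbf S+a_{n+1}\E^{[2]}\right)&=0.\label{M}
\end{align}
\end{subequations}

Conversely, let $g$ and a symmetric tensor $\q$ solve (\ref{five}) on $U$. Take any unit section $\gamma_\nu$ and any connection on $\tilde W$, with curvature $\tilde\F$, and set $K=0$ and ${\cal A}^{\nu B}=Q^{B}=0$. The torsion vanishes. The generators of $\tilde W$ come in pairs, so ${\cal H}$ and $\tilde\nabla\Pi$ are $\tilde\F^{[n]}$ times the left sides of (\ref{H}) and (\ref{M}). All the field equations then hold, whether or not (II) is satisfied.

For $\q=\lambda\E$ with constant $\lambda$, Eq.~(\ref{M}) is an identity. By (\ref{4d}), Eq.~(\ref{H}) becomes
\begin{equation}\label{egb}
H_\lambda\equiv\tfrac18a_{n+2}\,\bar{\cal G}+\tfrac12\left(a_{n+1}-\lambda^2a_{n+2}\right)\bar R
+a_n-6\lambda^2a_{n+1}+3\lambda^4a_{n+2}=0 .
\end{equation}
For $n=0$ we have $a_1-\lambda^2a_2=8(\zeta-2\alpha\lambda^2)$, and the constant term is $24(\beta-2\zeta\lambda^2+2\alpha\lambda^4)$. These are the effective couplings of Ref.~\cite{egb}. We have proved:

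\medskip
\noindent\textbf{Result 2.} \emph{In any dimension $D=5+2n$, a torsionfree solution satisfying (I) and (II) obeys the system (\ref{five}), whatever its other connection components. If $\q=\lambda\E$ with constant $\lambda$, this is the Einstein-Gauss-Bonnet equation (\ref{egb}). Every solution of (\ref{five}) lifts to a torsionfree solution in $D$ dimensions, for every $Y$ and $W$.}

\subsection*{A seven dimensional counterexample:}

Ref.~\cite{egb} concludes that in seven dimensions the torsionfree solutions with a single emergent metric reduce to those of the five dimensional theory, once those with vanishing internal curvature are discarded. That argument treats the vanishing of the mixed components $\hat R_{xy}{}^{Ai}$ as an identity. It is in fact an additional condition, and the conclusion fails without it.

Take $Y=T^3$, with $W$ trivial. Let the only nonzero fields among $K$, $Q$ and ${\cal A}$ be
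\begin{equation*}
Q^{4i}=\lambda(x)\,e^i,\qquad {\cal A}^{45}=\omega\equiv\cos y^3\,dy^1+\sin y^3\,dy^2 .
\end{equation*}
The torsion vanishes, every $Q^A$ is proportional to the metric, and $F^{45}=d\omega$ is nowhere zero. The curvature components are
\begin{equation*}
\hat R^{ij}=\bar R^{ij}-\lambda^2e^ie^j,\qquad \hat R^{4i}=d\lambda\,e^i,\qquad
\hat R^{5i}=-\lambda\,\omega\,e^i,\qquad \hat R^{45}=d\omega .
\end{equation*}
Since $\gamma_6$ does not occur, ${\cal E}$ contains all the other generators. The terms with $\hat R^{4i}\hat R^{5j}$ have five differentials $dx$ and vanish. Hence
\begin{equation*}
{\cal E}=H_{\lambda(x)}\;d\omega\;\E^{[4]}\gamma_4\gamma_5 .
\end{equation*}
The only field equation is $H_{\lambda(x)}=0$, and nothing requires $\lambda$ to be constant. It is a quadratic equation for $\lambda^2$, with leading coefficient $3a_3$ and constant term $H_0$. Wherever $a_3H_0<0$ it has a simple positive root, which is smooth in $x$. Thus every metric satisfying this open inequality is a solution.

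\section{Vanishing Euler number and uniqueness of the emergent theory}

It remains to find what the field equations imply for $\chi=0$ when no further condition is put on the connection. Recall that $W$ then has a unit section.

For even $N$, take $K=Q=0$ and a connection ${\cal A}$ for which this section is parallel. Then $\F^{[n]}=0$, and by (\ref{split}) every smooth metric emerges.

For odd $N$, Result 2 reduces the problem to solving (\ref{five}) for $\q$ with $g$ prescribed. These equations have the form of the Hamiltonian and momentum constraints of Lovelock gravity \cite{tz}. For $a_{n+2}=0$, their local solvability is the main step of the Campbell-Magaard embedding theorem \cite{dahia}. As in that theorem, we solve the scalar equation algebraically and the others by the Cauchy-Kovalevskaya theorem. To handle the Gauss-Bonnet term at arbitrary curvature, we take $\q$ large.

Let $g$ be analytic near $x=0$, and choose an analytic tetrad and coordinates with $e^i=dx^i$ at that point. Put $\q=\mathbf u/\sqrt\varepsilon$, where $\mathbf u=u^i{}_je^j\gamma_i$. Since $(\mathbf u^{[2]})^{[2]}=3\det u\;\E^{[4]}$, for $\varepsilon>0$ the system (\ref{five}) is equivalent to
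\begin{subequations}
\begin{align}
\det u+\varepsilon\,h(x,u,\varepsilon)&=0,\label{H2}\\
(\bar\nabla\mathbf u)\left[\mathbf u^{[2]}-\varepsilon\Big(\Rb+\frac{a_{n+1}}{a_{n+2}}\E^{[2]}\Big)\right]&=0,\label{M2}
\end{align}
\end{subequations}
where $h$ is analytic in $x$ and polynomial in $u$ and $\varepsilon$. With $k,l=1,2,3$, we look for a solution of the form
\begin{equation*}
u^0{}_0=z,\qquad u^k{}_0=-u^0{}_k=m^k,\qquad u^k{}_l=s\,\delta^k_l .
\end{equation*}
Then $u_{ij}$ is symmetric, and $\det u=zs^3+s^2m^km^k$. At $(x,z,s,m,\varepsilon)=(0,0,1,0,0)$, Eq.~(\ref{H2}) holds and its $z$ derivative is $1$. The implicit function theorem gives an analytic solution $z(x,s,m,\varepsilon)$ near this point.

After this substitution, (\ref{M2}) is an analytic quasilinear system of four first order equations for $s$ and $m^k$. At $\varepsilon=0$ it reads $\bar\nabla\mathbf u^{[3]}=0$. At $x=0$, the terms containing $\partial_0s$ and $\partial_0m^k$ then come from the coefficient of $e^1e^2e^3$ in $\mathbf u^{[3]}$, which is
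\begin{equation*}
(s\gamma_1-m^1\gamma_0)(s\gamma_2-m^2\gamma_0)(s\gamma_3-m^3\gamma_0).
\end{equation*}
Its four components are $s^3$ and $\pm s^2m^k$. At $s=1$, $m=0$, the matrix multiplying $\partial_0(s,m^k)$ is therefore $\mathrm{diag}(3,\pm1,\pm1,\pm1)$. By continuity, this matrix remains invertible at $(x,s,m)=(0,1,0)$ for small $\varepsilon>0$.

Fix such an $\varepsilon$. The system can then be solved for $\partial_0(s,m^k)$ near that point. The Cauchy-Kovalevskaya theorem, with data $s=1$ and $m=0$ on $x^0=0$, gives an analytic solution near the origin. By Result 2 it lifts to $D$ dimensions. We have proved:

\medskip
\noindent\textbf{Result 3.} \emph{Let $\chi=0$. For even $N$, every smooth Lorentzian metric on $U$ emerges from a torsionfree solution. For odd $N$, every analytic Lorentzian metric does so in a neighbourhood of each of its points.}
\medskip

Every finite jet of a metric is the jet of an analytic one. For $\chi=0$, therefore, no nontrivial differential equation for $g$, of any order, holds on all solutions. Together with Result 1, this shows that Einstein's equations are the only local law for the metric which the degenerate phase can enforce, and that it enforces them exactly when $\chi\neq0$.

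\section{Conclusions}

We have classified the local metric dynamics generated by extra dimensions of zero proper length in Lovelock gravity. When the Euler number is nonzero, the single equation of the earlier construction is replaced by the complete Einstein equations. This holds for every connection whose torsion has no null component, and extends to scalar and Maxwell matter. The simplest example is six dimensional Einstein-Gauss-Bonnet theory with a null two-sphere, where the Gauss-Bonnet density supplies the whole kinetic term of the four dimensional graviton.

When the Euler number vanishes, as it does in every odd dimension, an equation for the metric arises only after the connection is restricted. Conditions (I) and (II) with $\q=\lambda\E$ are such a restriction. They yield the Einstein-Gauss-Bonnet equation of Ref.~\cite{egb} in all odd dimensions, with explicit couplings and with $N-1$ of the $N$ emergent tensors left free.

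The analysis has three limitations. First, we have not classified the solutions with torsion along the null directions, for which the example of Section IV shows that Result 1 fails. Second, Result 3 for odd $N$ is local and assumes analyticity, so global obstructions are not excluded. Third, the count of degrees of freedom refers to variations within the torsionfree degenerate phase. Whether this phase is stable against perturbations that raise the rank of the vielbein remains open.

\begin{thebibliography}{99}

\bibitem{lovelock} D. Lovelock, The Einstein tensor and its generalizations, J. Math. Phys. 12, 498 (1971).

\bibitem{glavan} D. Glavan and C. Lin, Einstein-Gauss-Bonnet gravity in four-dimensional spacetime, Phys. Rev. Lett. 124, 081301 (2020) [arXiv:1905.03601].

\bibitem{tekin} M. G\"urses, T. \c{C}. \c{S}i\c{s}man and B. Tekin, Is there a novel Einstein-Gauss-Bonnet theory in four dimensions?, Eur. Phys. J. C 80, 647 (2020) [arXiv:2004.03390].

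\bibitem{lu} H. Lu and Y. Pang, Horndeski gravity as $D\to4$ limit of Gauss-Bonnet, Phys. Lett. B 809, 135717 (2020) [arXiv:2003.11552].

\bibitem{review} P. G. S. Fernandes, P. Carrilho, T. Clifton and D. J. Mulryne, The 4D Einstein-Gauss-Bonnet theory of gravity: a review, Class. Quant. Grav. 39, 063001 (2022) [arXiv:2202.13908].

\bibitem{qiu} J. Qiu, L.-W. Luo, C. Liu and C.-Q. Geng, Alleviating cosmological strong coupling with torsion in regularized 4D Einstein-Gauss-Bonnet gravity, arXiv:2610.23628.

\bibitem{aoki} K. Aoki, M. A. Gorji and S. Mukohyama, A consistent theory of $D\to4$ Einstein-Gauss-Bonnet gravity, Phys. Lett. B 810, 135843 (2020) [arXiv:2005.03859].

\bibitem{dark} S. Sengupta, Gravity theory with a dark extra dimension, Phys. Rev. D 101, 104040 (2020) [arXiv:1908.04830].

\bibitem{egb} S. Sengupta, 4D Einstein-Gauss-Bonnet gravity from non-Einsteinian phase, arXiv:2109.10388 (also titled 4D Einstein-Gauss-Bonnet gravity generated by invisible extra dimensions).

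\bibitem{gera} S. Gera and S. Sengupta, Two-dimensional gravity from vanishing metrical dimensions, arXiv:2110.06252.

\bibitem{maeda} H. Maeda and N. Dadhich, Matter without matter: novel Kaluza-Klein spacetime in Einstein-Gauss-Bonnet gravity, Phys. Rev. D 75, 044007 (2007) [arXiv:hep-th/0611188].

\bibitem{cgtw} F. Canfora, A. Giacomini, R. Troncoso and S. Willison, General relativity with small cosmological constant from spontaneous compactification of Lovelock theory in vacuum, Phys. Rev. D 80, 044029 (2009).

\bibitem{flux} F. Canfora, A. Cisterna, S. Fuenzalida, C. Henr\'iquez-B\'aez and J. Oliva, General relativity from Einstein-Gauss-Bonnet gravity, arXiv:2103.09110.

\bibitem{awz} A. Anabal\'on, S. Willison and J. Zanelli, The Universe as a topological defect, Phys. Rev. D 77, 044019 (2008) [arXiv:hep-th/0702192].

\bibitem{nastase} H. Nastase, $D=4$ Einstein gravity from higher D CS and BI gravity and an alternative to dimensional reduction, arXiv:hep-th/0703034.

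\bibitem{mctague} C. McTague, Shrinking the fibers of a submersion splits the Riemann tensor, arXiv:1504.04298.

\bibitem{alesker} S. Alesker, On convergence of intrinsic volumes of Riemannian manifolds, arXiv:2105.12590.

\bibitem{chern} S.-S. Chern, A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds, Annals Math. 45, 747 (1944);\\
V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms, Topology 25, 85 (1986).

\bibitem{milnor} J. W. Milnor and J. D. Stasheff, Characteristic Classes (Princeton University Press, 1974), Sections 9 and 12 and Appendix C.

\bibitem{leewald} J. Lee and R. M. Wald, Local symmetries and constraints, J. Math. Phys. 31, 725 (1990).

\bibitem{tz} C. Teitelboim and J. Zanelli, Dimensionally continued topological gravitation theory in Hamiltonian form, Class. Quant. Grav. 4, L125 (1987);\\
X. Lachaume, The constraint equations of Lovelock gravity theories: a new $\sigma_k$-Yamabe problem, arXiv:1712.04528.

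\bibitem{dahia} F. Dahia and C. Romero, The embedding of the spacetime in five dimensions: an extension of Campbell-Magaard theorem, J. Math. Phys. 43, 5804 (2002) [arXiv:gr-qc/0109076].

\end{thebibliography}
\end{document}
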